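\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\gene}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\tree}{\mathcal{U}}
\newcommand{\trib}{\mathcal{F}}
\newcommand{\hl}{\underline{h}}
\newcommand{\hu}{\overline{h}}
\newcommand{\hti}{\widetilde{h}}
\newcommand{\jl}{\underline{j}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\dt}{\widetilde{\delta}}
\newcommand{\eps}{\varepsilon}

\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}

\theoremstyle{definition}
\newtheorem*{df}{Definition}

\begin{document}

\title[The spectrum of Markov tree wavelet series]{An elementary derivation of the spectrum\\ of Markov tree wavelet series}
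\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Durand's theorems on the law of the spectrum of singularities of a wavelet series driven by a tree-indexed Markov chain. All the cases are covered, including the criteria for the spectrum to be random. The proof uses no ubiquity theorem, no large intersection class and no general result on random fractals. It rests on an identity for quadratic maps, a coin-tossing measure and Baire's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

A sharp transition in a signal produces large wavelet coefficients at many consecutive scales. M. Crouse, R. Nowak and R. Baraniuk \cite{CNB} modeled this persistence by labeling each coefficient as large or small according to a Markov chain on the binary tree. A. Durand \cite{D1} then studied a random wavelet series $R$ on the torus $\T=\R/\Z$ in which the labels determine the coefficients. His results concern the following notion of regularity.

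\begin{df}[H\"older exponent and spectrum]
View $R$ as a one-periodic function. Its H\"older exponent $h_R(x)$ is the supremum of the reals $h>0$ for which some polynomial $P$ satisfies $R(x+y)=P(y)+\mathrm{O}(|y|^h)$ as $y\to0$. Its spectrum of singularities is given, for $h\in[0,\infty]$, by
\[
d_R(h)=\dim E_h,\qquad\text{where}\qquad E_h=\{x\in\T \mid h_R(x)=h\}.
\]
Here $\dim$ is Hausdorff dimension and $\dim\emptyset=-\infty$.
\end{df}

For the series with independent coefficients considered by S. Jaffard \cite{J2} and by J.-M. Aubry and S. Jaffard \cite{AJ}, the spectrum is deterministic. The main result of \cite{D1}, reproduced as Theorems \ref{thmconv} and \ref{thmdiv} below, describes the law of $d_R$ and shows that it can be random. Our aim is to prove this result by simpler means.

The only earlier proof known to us is the original one, which has three substantial ingredients. The first is the law of the dimension of the set $\Theta$ on which large coefficients persist forever. It is imported from \cite{D3}, where a more general model is treated by means of branching processes, flows in random networks and percolation. The second is the theory of ubiquity and of sets with large intersection for general gauge functions \cite{D2}, which gives the lower bound when the linear part of the spectrum has positive slope. In later work on related series, such as that of C. Esser and B. Vedel \cite{EV}, this role is played by the mass transference principle \cite{BV}. The third is a long recursive construction of nested intervals, adapted from \cite[Lemma 9]{J1}, which handles the case of slope zero.

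We replace each ingredient by a direct argument.
\begin{itemize}
\item The set $\Theta$ is studied through one identity, namely (\ref{eqkey}). It gives the survival criterion, then the dimension with positive probability, and then the dimension almost surely on survival.
\item For positive slope, we draw a point by tossing a fair coin for its binary digits, except on some blocks where the digits are copied from the position of a large coefficient. Counting the tosses gives the lower bound.
\item For slope zero, we exhibit a compact set whose generic point, in the sense of Baire, has the prescribed exponent. No recursion is needed.
\end{itemize}
Beyond textbook measure theory, probability and topology, the only result that we quote is the standard wavelet characterization of the H\"older exponent.

Several ideas are borrowed. The separation of new large coefficients from inherited ones, the first moment upper bound and the covering estimate over two generations come from \cite{D1}; the last of these goes back to J.-P. Kahane \cite{Kah}. The quantity $\pi_j$ in the proof of Lemma \ref{lemempty} appears in \cite{D3}. Identity (\ref{eqkey}) is the quadratic case of a classical device for branching processes, see A. Agresti \cite{Ag} and the shape function of G. Kersting \cite{Ker}, and the resulting survival criterion is known \cite{L2,Ker}. Testing dimension by percolation is due to J. Hawkes \cite{Ha} and R. Lyons \cite{L1}. The coin-tossing measure is a dyadic form of the Cantor constructions used for the Jarn\'{\i}k--Besicovitch theorem, see \cite[Chapter 10]{Fal}, and for lacunary series \cite{J2}. Finally, for slope zero, the idea of looking next to the removed intervals is already in \cite{J1,D1}; we have not seen the category argument elsewhere. Everything that we need from these sources is proved below. The complementary propositions of \cite{D1} on oscillating singularities and large intersection are neither used nor reproved.

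Section \ref{secmodel} sets up the model and Section \ref{secresults} contains the two theorems. Section \ref{secprep} reduces them to an approximation problem and deals with $\Theta$. The proofs are completed in Sections \ref{secconv} and \ref{secdiv}.

\section{Presentation of the model}\label{secmodel}

Let $\tree$ be the binary tree of finite words in $\{0,1\}$, with root $\varnothing$. The length $\gene{u}$ of a word is its generation, and the descendants of $u$ are the words that begin with $u$, including $u$ itself. Write $d$ for the distance on $\T$ and $|U|$ for the length of an arc $U$. With $u\in\tree$ we associate the point and the closed arc
\[
x_u=\sum_{k=1}^{\gene{u}}u_k2^{-k}\qquad\text{and}\qquad I_u=[x_u,x_u+2^{-\gene{u}}],
\]
both taken modulo one. An arc of length at most $2^{-k}$ meets $I_u$ for at most three words $u$ of length $k$.

Let $(X_u)_{u\in\tree}$ be a random family of states in $\{0,1\}$ and let $\nu_{0,j}$ and $\nu_{1,j}$, for $j\geq0$, be probability measures on $\{0,1\}^2$. We assume that, given the states of all the vertices other than the strict descendants of $u$, the pair $(X_{u0},X_{u1})$ has law $\nu_{X_u,\gene{u}}$. The law of $X_\varnothing$ is arbitrary. Let $\trib_j=\sigma(X_u,\ \gene{u}\leq j)$. Given $\trib_j$, the subtrees rooted in generation $j$ thus evolve independently, each according to the state of its root.

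Fix $0<\hl<\hu\leq\infty$ and an orthonormal wavelet $\psi$ in the Schwartz class. The series under study is
\[
R(x)=\sum_{u\in\tree}C_u\sum_{m\in\Z}\psi\bigl(2^{\gene{u}}(x-x_u-m)\bigr),
\qquad
C_u=\begin{cases}
2^{-\hl\gene{u}} & \text{if }X_u=1\\
2^{-\hu\gene{u}} & \text{if }X_u=0,
\end{cases}
\]
with $C_\varnothing=1$. Its large coefficients are indexed by $S=\{u\in\tree\mid X_u=1\}$. Let $\St$ be the set of vertices of $S\setminus\{\varnothing\}$ whose father is not in $S$, and let $S_j$ and $\St_j$ be the parts of $S$ and $\St$ in generation $j$. We put
\[
p_j=\nu_{1,j}(\{(1,1)\}),\quad
\gamma_j=2p_j+\nu_{1,j}(\{(0,1),(1,0)\}),\quad
\eta_j=1-\nu_{0,j}(\{(0,0)\}),
\]
and $\Phi_j(z)=\esp[z^{\#S_j}]$. A vertex of generation $j$ in state $0$ has on average at most $2\eta_j$ sons in $S$, so that
\begin{equation}\label{eqbirth}
\esp[\#\St_{j+1}\mid\trib_j]\leq2^{j+1}\eta_j.
\end{equation}

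\section{Statement of the results}\label{secresults}

Let $\jl$ be the least nonnegative integer such that $\gamma_j>0$ for all $j\geq\jl$. If there is none, set $\jl=\infty$ and $\theta=-\infty$. Otherwise, for $j\geq\jl$, set
\[
m_j=\prod_{\ell=\jl}^{j-1}\gamma_\ell,\qquad
\varsigma_j=2m_j\sum_{k=j}^\infty\frac{p_k}{\gamma_km_{k+1}},\qquad
\theta=\liminf_{n\to\infty}\frac{\log_2m_n}{n}.
\]
Series involving these quantities are summed over $j\geq\jl$. As in \cite{D1}, \emph{we assume throughout that $\theta<1$}. The two statements below are Theorems 1 and 2 of that paper.

\begin{thm}\label{thmconv}
Assume that $\sum_j2^j\eta_j<\infty$.
\begin{enumerate}
\item If $\theta<0$, then almost surely $h_R=\hu$ on all of $\T$, so that $d_R(\hu)=1$ and $d_R=-\infty$ elsewhere.
\item If $\theta\geq0$, then almost surely $d_R(\hl)\in\{-\infty,\theta\}$, $d_R(\hu)=1$ and $d_R=-\infty$ elsewhere. When $\nu_{1,j}(\{(0,0)\})$ vanishes for all $j$ from some index $j_*$ onward,
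\[
\prob(d_R(\hl)=-\infty)=\Phi_{j_*}(0)\prod_{j\geq j_*}(1-\eta_j)^{2^j}.
\]
When there is no such index, this probability is positive, and it equals one exactly when
\begin{equation}\label{eqextinct}
\varsigma_{\jl}=\infty,\quad\text{or}\quad\liminf_{n\to\infty}m_n=0,\quad\text{or}\quad
\begin{cases}\Phi_{\jl}(0)=1\\ \eta_j=0\text{ for all }j\geq\jl.\end{cases}
\end{equation}
\end{enumerate}
\end{thm}

For the second theorem, let
\[
\hti=\inf\Bigl\{h>0\Bigm|\sum\nolimits_j2^{(1-\hl/h)j}\eta_j=\infty\Bigr\},
\]
with the conventions $\inf\emptyset=\infty$ and $h/\infty=0$.

\begin{thm}\label{thmdiv}
Assume that $\sum_j2^j\eta_j=\infty$.
\begin{enumerate}
\item If $\hti<\hu$, then almost surely $d_R(h)=h/\hti$ for all $h\in(\hl,\hti]$, and $d_R=-\infty$ outside $[\hl,\hti]$.
\item If $\hti\geq\hu$, then almost surely $d_R(h)=h/\hti$ for all $h\in(\hl,\hu)$, $d_R(\hu)=1$, and $d_R=-\infty$ outside $[\hl,\hu]$.
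\item If $\hl/\hti\geq\theta$, then almost surely $d_R(\hl)=\hl/\hti$.
\item If $\hl/\hti<\theta$, then almost surely $d_R(\hl)\in\{\hl/\hti,\theta\}$. The value $\theta$ has positive probability. It has probability one exactly when $\sum_j2^j\eta_j/\varsigma_{j+1}=\infty$ or $\nu_{1,j}(\{(0,0)\})=0$ for all large $j$.
\end{enumerate}
\end{thm}

\section{Preparatory lemmas}\label{secprep}

\subsection{Rates of approximation}

Since $C_u\leq2^{-\hl\gene{u}}$, the function $R$ is uniformly H\"older. The wavelet criterion \cite[Proposition 1.3]{JM} therefore says that $h_R(x)$ is the supremum of the reals $h>0$ such that
\begin{equation}\label{eqwave}
\sup_{u\in\tree}\frac{C_u}{(2^{-\gene{u}}+d(x,x_u))^h}<\infty.
\end{equation}
This leads us to the rate
\[
\delta(x)=\sup\{r\in(0,1)\mid d(x,x_u)<2^{-r\gene{u}}\text{ for infinitely many }u\in S\},
\]
where $\sup\emptyset=0$. We define $\dt(x)$ likewise with $\St$ in place of $S$. Neither rate changes if the radii $2^{-r\gene{u}}$ are multiplied by a positive constant.

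For $v\in\tree$, let $\tau_v$ be the set of descendants $u$ of $v$ such that the path from $v$ to $u$, ends included, lies in $S$. We say that $v$ \emph{survives} if $\tau_v$ is infinite. Put
\[
K_{v,n}=\bigcup_{u\in\tau_v,\ \gene{u}=n}I_u,\qquad
K_v=\bigcap_{n\geq\gene{v}}K_{v,n},\qquad
\Theta=\bigcup_{v\in\tree}K_v.
\]
The compact sets $K_{v,n}$ decrease for $n\geq\gene{v}$, so $K_v$ is nonempty exactly when $v$ survives.

\begin{lem}\label{lemrate}
We have $h_R=\min(\hu,\hl/\delta)$ on $\T$, where $\hl/0=\infty$. Moreover, $\delta=1$ on $\Theta$ and $\delta=\dt$ outside $\Theta$.
\end{lem}

\begin{proof}
Suppose that (\ref{eqwave}) holds. The words $u$ with $x\in I_u$ show that $h\leq\hu$. For $0<r<\delta(x)$, the words $u\in S$ with $d(x,x_u)<2^{-r\gene{u}}$ show that $rh\leq\hl$. Conversely, (\ref{eqwave}) is clear if $h\leq\hl$. If $\hl<h<\min(\hu,\hl/\delta(x))$, then $C_u\leq2^{-h\gene{u}}$ for $u\notin S$, and $C_u\leq d(x,x_u)^h$ for all but finitely many $u\in S$, because $\delta(x)<\hl/h<1$. This proves the formula for $h_R$.

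It is clear that $\delta\geq\dt$ and that $\delta=1$ on $\Theta$. Let $x\notin\Theta$ and $0<r<\delta(x)$, and consider the infinitely many $u\in S$ with $d(x,x_u)<2^{-r\gene{u}}$. Each belongs to a tree $\tau_v$ with $v\in\St\cup\{\varnothing\}$, and then
\[
d(x,x_v)<2^{-r\gene{u}}+2^{-\gene{v}}\leq2\cdot2^{-r\gene{v}}.
\]
A given $v$ arises only finitely often. Indeed, $x$ lies outside some compact set $K_{v,n}$, and this set contains $x_u$ for all but finitely many $u\in\tau_v$. Hence $\dt(x)\geq r$.
\end{proof}

\subsection{Survival and dimension}

Suppose that $\jl<\infty$ and let $j\geq\jl$. Consider a vertex of generation $j$ in state $1$, and let $q_j$ be the probability that it survives. If each of its sons in $S$ is marked independently with probability $y$, then at least one is marked with probability
\[
f_j(y)=\gamma_jy-p_jy^2.
\]
The function $f_j$ is nondecreasing and maps $(0,1]$ into itself. Write $F_{j,n}=f_j\circ\dots\circ f_{n-1}$, with $F_{n,n}$ the identity. Then $F_{j,n}(1)$ decreases to $q_j$ as $n\to\infty$, and $q_j=f_j(q_{j+1})$. Iterating the relation
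\[
\frac{1}{f_k(y)}=\frac{1}{\gamma_ky}+\frac{p_k}{\gamma_k(\gamma_k-p_ky)},
\]
we obtain, for $0<y\leq1$,
\begin{equation}\label{eqkey}
\frac{1}{m_jF_{j,n}(y)}=\frac{1}{m_ny}+\sum_{k=j}^{n-1}\frac{p_k}{m_{k+1}\bigl(\gamma_k-p_kF_{k+1,n}(y)\bigr)}.
\end{equation}

\begin{lem}\label{lemsurv}
Let $\jl\leq j<\infty$. Then $q_j>0$ if and only if $\varsigma_{\jl}<\infty$ and $\liminf_nm_n>0$. If $\theta>0$, then
\begin{equation}\label{eqq}
\frac{\varsigma_j}{2}\leq\frac{1}{q_j}\leq\varsigma_j\leq\sum_{k>j}\frac{m_j}{m_k}<\infty.
\end{equation}
\end{lem}

\begin{proof}
Take $y=1$ in (\ref{eqkey}). As $2p_k\leq\gamma_k$, the summand of index $k$ lies between $p_k/(\gamma_km_{k+1})$ and twice that number. So the right-hand side is bounded in $n$ exactly under the stated conditions. If $\theta>0$, then $m_n$ grows exponentially, and (\ref{eqq}) follows by letting $n\to\infty$ and using $2p_k\leq\gamma_k$ again.
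\end{proof}

\begin{lem}\label{lemdim}
If $\theta<0$, then $\Theta$ is almost surely empty. If $\theta\geq0$, then almost surely $\Theta$ is empty or has dimension $\theta$. In both cases, $\Theta$ is almost surely Lebesgue null.
\end{lem}

\begin{proof}
It suffices to treat one set $K_v$, with $v$ in state $1$ and of generation $j$. The number $Z_n$ of vertices of $\tau_v$ in generation $n$ has mean $\gamma_j\cdots\gamma_{n-1}$. If $j<\jl$, this vanishes for large $n$ and $K_v$ is almost surely empty. So let $j\geq\jl$. For $s>\theta$, Fatou's lemma gives $\liminf_n2^{-sn}Z_n=0$ almost surely. If $\theta<0$, the choice $s=0$ shows that $K_v$ is empty. If $\theta\geq0$, we get $\dim K_v\leq\theta<1$. Only the lower bound for $\theta>0$ remains.

Fix $0<s<\theta$ and let $\hau^s$ denote $s$-dimensional Hausdorff measure. For a vertex $u$ of generation $n\geq\jl$ in state $1$, let $y_n$ be the probability that $\hau^s(K_u)>0$. This event is measurable, since by compactness it can be tested on finite covers of the sets $K_{u,k}$ by open rational arcs. We claim that
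\begin{equation}\label{eqy}
\frac{1}{m_ny_n}\leq\sum_{k>n}\frac{2^{s(k-n)}}{m_k}.
\end{equation}
To see this, keep each strict descendant of $u$ with probability $2^{-s}$, independently of everything else, and let $\tau'$ be the part of $\tau_u$ that is still connected to $u$. This is a branching tree of the same kind, with parameters $2^{-s}\gamma_k$ and $4^{-s}p_k$, and so with exponent $\theta-s>0$. By (\ref{eqq}), it is infinite with probability at least $(\sum_{k>n}2^{s(k-n)}m_n/m_k)^{-1}$.

Now condition on $X$ and suppose that $\hau^s(K_u)=0$. For small $\eps>0$, cover $K_u$ by open arcs $U_i$ with $\sum_i|U_i|^s<\eps$. For each $i$, list the words $w$, at most three in number, such that $|U_i|\leq2^{-\gene{w}}<2|U_i|$ and $I_w$ meets $U_i$. Every infinite branch of $\tau_u$ passes through a listed word, and a listed word $w$ is in $\tau'$ with probability at most $2^{-s(\gene{w}-n)}$. So $\tau'$ is infinite with conditional probability at most $3\cdot2^{s(n+1)}\eps$, hence zero. This proves (\ref{eqy}).

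The set $K_v$ is the union of the sets $K_u$ over the vertices $u\in\tau_v$ of generation $n$, so $y_j=F_{j,n}(y_n)$. The sum in (\ref{eqkey}) is nondecreasing in $y$, whence
\[
\frac{1}{m_jy_j}\leq\frac{1}{m_ny_n}+\frac{1}{m_jF_{j,n}(1)}.
\]
As $s<\theta$, the right-hand side of (\ref{eqy}) tends to zero as $n\to\infty$, and we obtain $y_j\geq q_j$. Thus $\hau^s(K_v)>0$ almost surely on the event that $v$ survives. We finish by letting $s$ increase to $\theta$ along a sequence.
\end{proof}

\subsection{The probability that $\Theta$ is empty}

For $j\geq\jl$, put $\omega_j=2^j\eta_jq_{j+1}$.

\begin{lem}\label{lemempty}
Assume that $\theta\geq0$.
\begin{enumerate}
\item\label{ea} If $\nu_{1,j}(\{(0,0)\})=0$ for all $j\geq j_*$, then
\[
\prob(\Theta=\emptyset)=\Phi_{j_*}(0)\prod_{j\geq j_*}(1-\eta_j)^{2^j}.
\]
\item\label{eb} We have $\prob(\Theta=\emptyset)=1$ if and only if (\ref{eqextinct}) holds.
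\item\label{ec} If $\nu_{1,j}(\{(0,0)\})>0$ infinitely often, $\eta_j\to0$ and $\sum_j\omega_j<\infty$, then $\prob(\Theta=\emptyset)>0$.
\item\label{ed} If $\theta>0$ and $\sum_j\omega_j=\infty$, then $\prob(\Theta=\emptyset)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A surviving vertex has a surviving son. Hence, for any $n$, the set $\Theta$ is empty exactly when no vertex of generation at least $n$ survives. Also, by the Markov property,
\begin{equation}\label{eqvoid}
\prob(S_j=\emptyset\text{ for all }j\geq n)=\Phi_n(0)\prod_{j\geq n}(1-\eta_j)^{2^j}.
\end{equation}

(\ref{ea}) Almost surely, every vertex of $S$ of generation at least $j_*$ survives. So the formula is (\ref{eqvoid}) with $n=j_*$.

(\ref{eb}) The set $\Theta$ is almost surely empty if and only if $q_j\,\prob(S_j\neq\emptyset)=0$ for all $j\geq\jl$. By Lemma \ref{lemsurv}, these $q_j$ all vanish if one of the first two conditions in (\ref{eqextinct}) holds, and are all positive otherwise. The third condition says that (\ref{eqvoid}) equals one for $n=\jl$.

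(\ref{ec}) Choose $j\geq\jl$ with $\nu_{1,j}(\{(0,0)\})>0$, $\eta_j<1$ and $\sum_{k>j}2\omega_k<1$. The event $S_{j+1}=\emptyset$ has positive probability. On this event, $\Theta$ is empty unless some vertex of $\St_{k+1}$ with $k>j$ survives. By (\ref{eqbirth}), the conditional mean number of such vertices is at most $\sum_{k>j}2\omega_k<1$.

(\ref{ed}) The probability that no vertex of generation $j\geq\jl$ survives is $\pi_j=\esp[(1-q_j)^{\#S_j}]$, so it is enough to show that $\pi_j\to0$. Since $f_j(q_{j+1})=q_j$,
\[
\esp\bigl[(1-q_{j+1})^{\#S_{j+1}}\bigm|\trib_j\bigr]\leq(1-q_j)^{\#S_j}(1-\eta_jq_{j+1})^{2^j-\#S_j}.
\]
One of the two exponents on the right is at least $2^{j-1}$. Therefore
\[
\pi_{j+1}\leq e^{-\omega_j/2}\pi_j+\exp(-2^{j-1}q_j).
\]
Iterating and using $\sum_j\omega_j=\infty$, we get $\limsup_n\pi_n\leq\sum_{k\geq j}\exp(-2^{k-1}q_k)$ for every $j\geq\jl$. This is the tail of a convergent series, because (\ref{eqq}) and $m_k\leq2^k$ give $1/(2^kq_k)\leq\sum_{\ell>k}1/m_\ell=\mathrm{O}(2^{-\theta k/2})$.
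\end{proof}

\section{Proof of Theorem \ref{thmconv}}\label{secconv}

Assume that $\sum_j2^j\eta_j<\infty$. By (\ref{eqbirth}), the set $\St$ is almost surely finite, so that $\dt=0$. Lemma \ref{lemrate} then gives $h_R=\hl$ on $\Theta$ and $h_R=\hu$ elsewhere. The values of the spectrum follow from Lemma \ref{lemdim}. The assertions on $\prob(d_R(\hl)=-\infty)=\prob(\Theta=\emptyset)$ are parts (\ref{ea}), (\ref{eb}) and (\ref{ec}) of Lemma \ref{lemempty}, since $\eta_j\to0$ and $\omega_j\leq2^j\eta_j$. \qed

\section{Proof of Theorem \ref{thmdiv}}\label{secdiv}

Assume that $\sum_j2^j\eta_j=\infty$ and let
\[
\rho=\limsup_{j\to\infty}\frac{\log_2(2^j\eta_j)}{j}\in[0,1].
\]
The series $\sum_j2^{(1-t)j}\eta_j$ converges for $t>\rho$ and diverges for $t<\rho$, so $\rho=\hl/\hti$.

\begin{lem}\label{lemas}
The following properties hold almost surely.
\begin{enumerate}
\item\label{asum} For every $t>\rho$, the sum $\sum_{u\in\St}2^{-t\gene{u}}$ is finite.
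\item\label{acov} For every rational $t\in(0,\rho)$, there are infinitely many $j$ such that each word of length $\lfloor tj\rfloor$ has a descendant in $S_j\cup S_{j+1}$.
\item\label{adense} The points $x_u$, for $u\in\St$, are dense in $\T$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{asum}) By (\ref{eqbirth}), the sum has finite mean, and it suffices to consider rational $t$.

(\ref{acov}) A given word of length $\lfloor tj\rfloor$ has no such descendant with probability at most $(1-\eta_j)^{2^{j-\lfloor tj\rfloor}}$. So the property fails at $j$ with probability at most $2^j\exp(-2^{(1-t)j}\eta_j)$. As $t<\rho$, this tends to zero along a subsequence, and failure at all large $j$ has probability zero.

(\ref{adense}) All the descendants of a given word $v$ are in state $0$ with probability at most $\prod_{j\geq\gene{v}}(1-\eta_j)^{2^{j-\gene{v}}}=0$. So almost surely every word has a descendant in $S$. Almost surely, every word $w$ also has a descendant $v\notin S$, since otherwise $I_w\subseteq\Theta$, contrary to Lemma \ref{lemdim}. An earliest descendant of $v$ in $S$ then belongs to $\St$, and its point lies in $I_w$.
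\end{proof}

Fix a realization for which these properties and the conclusions of Lemma \ref{lemdim} hold. Then
\begin{equation}\label{eqeasy}
\delta\geq\rho\text{ on }\T\qquad\text{and}\qquad\dim\{\dt\geq r\}\leq\rho/r\quad\text{for }0<r\leq1.
\end{equation}
The first bound is immediate from Lemma \ref{lemas}(\ref{acov}). For the second, let $0<r'<r$ and $t>\rho$. Each point of $\{\dt\geq r\}$ lies in infinitely many of the balls with center $x_u$ and radius $2^{-r'\gene{u}}$, for $u\in\St$. By Lemma \ref{lemas}(\ref{asum}), these radii raised to the power $t/r'$ are summable, so the dimension is at most $t/r'$.

\begin{prp}\label{prplevel}
For every $r\in(\rho,1]$, the set $D_r=\{x\in\T\setminus\Theta\mid\delta(x)=r\}$ is nonempty and has dimension $\rho/r$.
\end{prp}

The upper bound follows from (\ref{eqeasy}) and Lemma \ref{lemrate}. We prove the rest separately for $\rho>0$ and $\rho=0$. Both arguments take place within the fixed realization, so they apply to all $r$ at once.

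\begin{proof}[Proof when $\rho>0$]
The set $\Theta_n=\bigcup_{\gene{v}\leq n}K_v$ is compact and Lebesgue null. Hence, among the words $w$ of length $a$, the proportion $\eps_n(a)$ of those for which $I_w$ meets $\Theta_n$ tends to zero as $a\to\infty$. Take rationals $t_n\in(0,\rho)$ tending to $\rho$, and put $b_0=0$. For $n=1,2,\dots$, choose an integer $j_n$ given by Lemma \ref{lemas}(\ref{acov}) for $t_n$, so large that $a_n=\lfloor t_nj_n\rfloor$ satisfies
\[
a_n>nb_{n-1}\qquad\text{and}\qquad\eps_n(a_n)\leq2^{-n-b_{n-1}},
\]
and put $b_n=\lfloor rj_n\rfloor$. Thus $b_{n-1}<a_n\leq b_n\leq j_n$.

Draw binary digits $\zeta_1,\zeta_2,\dots$ as follows. Those with rank in $(b_{n-1},a_n]$ are independent tosses of a fair coin. Once they are drawn, let $u^n$ be the first descendant of $\zeta_1\dots\zeta_{a_n}$ in $S_{j_n}\cup S_{j_n+1}$, for some fixed enumeration of $\tree$. The digits with rank in $(a_n,b_n]$ are copied from $u^n$. Let $\mu$ be the law of the point $x=\sum_k\zeta_k2^{-k}$ of $\T$. By construction,
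\[
d(x,x_{u^n})\leq2^{-b_n}\leq4\cdot2^{-r\gene{u^n}},
\]
so $\delta(x)\geq r$. A given word of length $a_n$ is a prefix of $\zeta$ with probability at most $2^{b_{n-1}-a_n}$, so $\mu(\Theta_n)\leq2^{-n}$. As the sets $\Theta_n$ increase to $\Theta$, we have $\mu(\Theta)=0$.

For $a_n\leq k\leq a_{n+1}$, the number of tosses among the first $k$ digits is at least
\[
a_n-b_{n-1}+\max(k-b_n,0)\geq k\,\frac{a_n-b_{n-1}}{b_n},
\]
and the last fraction tends to $\rho/r$. Thus, for $0<s<\rho/r$ and large $k$, each word of length $k$ is a prefix of $\zeta$ with probability at most $2^{-sk}$. It follows that $\mu(U)\leq6|U|^s$ for all short arcs $U$. Summing over covers, we see that every set of dimension less than $\rho/r$ is $\mu$-null. By (\ref{eqeasy}), the set $\{\dt>r\}$ is a countable union of such sets. So $\mu$-almost every $x$ lies outside $\Theta$ and satisfies $r\leq\delta(x)=\dt(x)\leq r$. Hence $\mu(D_r)=1$ and $\dim D_r\geq\rho/r$.
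\end{proof}

\begin{proof}[Proof when $\rho=0$]
We only need one point of $D_r$. For $0<r'<r$, Lemma \ref{lemas}(\ref{asum}) with $t=r-r'$ gives
\begin{equation}\label{eqtail}
T_j:=\sum_{u\in\St,\ \gene{u}\geq j}2^{1-r\gene{u}}=\mathrm{o}(2^{-r'j})\qquad\text{as }j\to\infty.
\end{equation}
Choose $j_0$ with $T_{j_0}<1$ and let $A=\{u\in\St\mid\gene{u}\geq j_0\}$. For $u\in A$, let $B_u$ be the open arc with center $x_u$ and radius $2^{-r\gene{u}}$. The closed set $F=\T\setminus\bigcup_{u\in A}B_u$ has positive Lebesgue measure, and $\dt\leq r$ on $F$.

Let $Q\subseteq F$ be the support of the restriction of Lebesgue measure to $F$. Then $F\setminus Q$ is null, and every nonempty relatively open subset of $Q$ has positive measure. In particular, $Q$ has no isolated point and each set $Q\setminus K_v$ is open and dense in $Q$. By Lemma \ref{lemas}(\ref{adense}), $Q$ contains no nontrivial arc. We claim that, for $0<r'<r$ and $n\geq0$, the relatively open set
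\[
G_{r',n}=\{x\in Q\mid d(x,x_u)<2^{-r'\gene{u}}\text{ for some }u\in A\text{ with }\gene{u}\geq n\}
\]
is dense in $Q$ as well.

Let $V$ be an open arc that meets $Q$. It contains infinitely many points of $Q$, and between any two of them lies a component of $\T\setminus Q$. So $V$ contains arbitrarily short such components $J$, together with their endpoints. The arcs $B_u$, for $u\in A$, that meet $J$ are contained in $J$, and they cover it up to a null set. Take one for which $\gene{u}$ is least. Then
\[
2^{1-r\gene{u}}\leq|J|\leq T_{\gene{u}}.
\]
When $J$ is short enough, the first inequality makes $\gene{u}$ so large that $\gene{u}\geq n$ and, by (\ref{eqtail}), $T_{\gene{u}}<2^{-r'\gene{u}}$. Since $x_u\in J$, the endpoints of $J$ then lie in $G_{r',n}$. This proves the claim.

By Baire's theorem, some point $x\in Q\setminus\Theta$ lies in $G_{r',n}$ for all rational $r'\in(0,r)$ and all $n$. It satisfies $\dt(x)=r$, so it belongs to $D_r$ by Lemma \ref{lemrate}.
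\end{proof}

We can now read off the spectrum. Put $h^*=\min(\hti,\hu)$. By (\ref{eqeasy}), the set $\{\dt>\rho\}$ is a countable union of sets of dimension less than one. As $\Theta$ is null too, $\delta=\rho$ Lebesgue almost everywhere, while $\rho\leq\delta\leq1$ everywhere. By Lemma \ref{lemrate}, the exponent $h_R$ takes its values in $[\hl,h^*]$ and equals $h^*$ almost everywhere, so that $d_R(h^*)=1$. For $\hl<h<h^*$, we have $E_h=D_{\hl/h}$, which has dimension $\rho h/\hl=h/\hti$ by Proposition \ref{prplevel}. This proves parts (a) and (b) of the theorem.

Next, $E_{\hl}=\Theta\cup D_1$ if $\rho<1$, and $E_{\hl}=\T$ if $\rho=1$. In both cases,
\[
d_R(\hl)=\max(\rho,\dim\Theta).
\]
With Lemma \ref{lemdim}, this gives part (c) and the first assertion of part (d).

Finally, let $\rho<\theta$, so that $\prob(d_R(\hl)=\theta)=\prob(\Theta\neq\emptyset)$. Here $\theta>0$ and infinitely many $\eta_j$ are positive. So (\ref{eqextinct}) fails, in view of (\ref{eqq}), and the probability is positive by Lemma \ref{lemempty}(\ref{eb}). If $\nu_{1,j}(\{(0,0)\})=0$ for all large $j$, it equals one, because the product in Lemma \ref{lemempty}(\ref{ea}) vanishes. Otherwise, since $\rho<1$ forces $\eta_j\to0$, parts (\ref{ec}) and (\ref{ed}) of that lemma show that it equals one exactly when $\sum_j\omega_j=\infty$. By (\ref{eqq}), this is equivalent to $\sum_j2^j\eta_j/\varsigma_{j+1}=\infty$. \qed

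\end{document}
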